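# Trivial Jensen measures with quasianalyticity

Claude

*Autonomous unpublished manuscript*

**Abstract** We construct a Swiss cheese $X$ such that $R(X)$ has no non-trivial Jensen measures, although the zero set of every non-zero function in $R(X)$ has zero length. This answers a question of Feinstein, and our bounds on the zero sets are best possible. We deduce that there is a non-trivial uniform algebra which is an integral domain although every point of its character space is a peak point. We also answer Feinstein's two questions on the regularity of Basener's algebras.

In [F] Feinstein constructed a Swiss cheese $X$ for which $R(X)$ has only trivial Jensen measures and yet is not regular. From it he obtained a non-regular counterexample to the peak point conjecture. In his Swiss cheese regularity fails only along one line segment, on which the functions are quasianalytic. Feinstein and Yang [FY] replaced the segment by a set of positive area, and Feinstein and Morley [FM] gave an essential example on a locally connected space. It remained to decide whether regularity can fail everywhere. Question 3 of [F] asks whether $R(X)$ can have only trivial Jensen measures when $X$ has positive area and no non-zero function in $R(X)$ vanishes on a set of positive area.

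In this note we show that it can, even with length in place of area (Theorem 4). Away from the boundary circles, the zero sets in our example are countable outside one fixed set. That set can be made null for any given Hausdorff gauge $h$ with $\liminf_{t\to0}h(t)\log(1/t)=0$. Uniqueness persists in the $L^p$-closure of $R(X)$ for all $p>2$. None of these three thresholds can be improved (Proposition 6 and the remarks before it).

We then obtain a counterexample to the peak point conjecture in which no non-zero function vanishes on a non-empty open set (Theorem 9). Finally we settle Questions 1 and 2 of [F] (Theorem 11).

We first fix some terminology.

**Notation** We write $D(a,r)$ for an open disc, $\Delta=D(0,1)$, $Z(f)$ for the zero set of $f$, and $|f|_S=\sup_S|f|$. For a compact set $X$ in $\mathbf C$ or $\mathbf C^2$, $R_0(X)$ is the algebra of rational functions with no poles on $X$, and $R(X)$ is its uniform closure on $X$. For $X\subseteq\bar\Delta$, $R^p(X)$ is its closure in the norm
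$$\|f\|_p=\Big(\frac1\pi\int_X|f|^p\,dA\Big)^{1/p}\le |f|_X .$$

A *Swiss cheese* is a set $X=\bar\Delta\setminus\bigcup_jD_j$, where the $D_j$ are open discs whose radii have a finite sum. It is *classical* if the closures of the $D_j$ are disjoint and lie in $\Delta$. In that case $\Gamma$ denotes the union of $\partial\Delta$ and the circles $\partial D_j$.

A *gauge* is a continuous, increasing function $h$ on $[0,\infty)$ with $h(0)=0$, and $\mathcal H^h$ is the associated Hausdorff measure. *Length* is the case $h(t)=t$.

**Definition 1** Let $A$ be a uniform algebra on its character space $X$, and let $x\in X$. A probability measure $\mu$ on $X$ is a *Jensen measure* for $x$ if
$$\log|f(x)|\le\int\log|f|\,d\mu\qquad(f\in A).$$
It is *trivial* if it is the point mass at $x$.

Let $J_y$ be the ideal of functions vanishing near $y$. We call $x$ a *point of continuity* if, for each $y\neq x$, some $f\in J_y$ has $f(x)\ne0$. The algebra is *regular* if every point is a point of continuity.

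Each of the two properties that we combine is classical by itself. For Swiss cheeses with only trivial Jensen measures see [M] and [Bro, pp. 193–195]. Nowhere dense sets on which $R(X)$ has a uniqueness property go back to Keldysh, and Gonchar gave one for which vanishing on a set of positive length suffices; see [Bre2] for the history. Brennan [Bre1], [Bre2] proved uniqueness theorems for $R^p(X)$, $p\ge2$.

From this tradition we take the principle that very rapid approximation by analytic functions preserves uniqueness. We combine it with an effect familiar from the "crushed ice" problem [RT]: a fine lattice of holes can be large for potential theory while the sum of its radii is as small as we please.

Throughout, $\Lambda=\mathbf Z+i(\mathbf Z+\frac12)$.

**Lemma 2** *Let $X$ be a compact plane set, and let $0<r_n<d_n$ with $d_n^2\log(d_n/r_n)\to0$. Let $\Lambda_n\subseteq d_n\Lambda$ be finite sets such that $D(a,r_n)\cap X=\emptyset$ for $a\in\Lambda_n$. Suppose that almost every point of $X$ lies in $W_n=\bigcup_{a\in\Lambda_n}D(a,d_n)$ for all large $n$. Then $R(X)$ has no non-trivial Jensen measures.*

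**Proof** Let $\mu$ be a Jensen measure for $x$, and consider the locally integrable function
$$u(a)=\int\log|z-a|\,d\mu(z)-\log|x-a| .$$
Jensen's inequality for $z-a$ gives $u(a)\ge0$ for $a\neq x$. Applying it also to $1/(z-a)$ gives $u=0$ off $X$.

The mean of $\log|z-\cdot|$ over $D(a,d)$ lies between $\log|z-a|$ and $\log|z-a|+\log^+(d/|z-a|)$. For $a\in\Lambda_n$ we have $u(a)=0$, and $|z-a|\ge r_n$ on $X$. Hence
$$\int_{D(a,d_n)}u\,dA\le\pi d_n^2\log(d_n/r_n)\,\mu(D(a,d_n)).$$
No point lies in more than four of these discs, so $\int_{W_n}u\,dA\to0$. By Fatou's lemma $u=0$ almost everywhere on $X$, and hence almost everywhere on $\mathbf C$. Taking the Laplacian shows that $\mu$ is the point mass at $x$. Q.E.D.

**Lemma 3** *Let $\Omega$ be a bounded domain whose boundary consists of finitely many disjoint circles. Let $L\subseteq\Omega$ be compact, and let $M\ge1$ and $\eta>0$. Then every sufficiently large integer $\kappa$ has the following property. If $g$ is continuous on $\bar\Omega$ and analytic on $\Omega$, with $|g|\le M$, then each of the conditions below implies that $|g|_L\le\eta$:*

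*(i) for some $z_0\in L$ we have $|g^{(k)}(z_0)|\le k!/\kappa$ for $0\le k\le\kappa$;*

*(ii) $|g|\le1/\kappa$ on a subset of $\partial\Omega$ of length at least $\eta$.*

**Proof** Suppose that (i) is insufficient for infinitely many $\kappa$. Then Montel's theorem gives an analytic function $g$ on $\Omega$ with $|g|_L\ge\eta$ and with a zero of infinite order in $L$, which is impossible.

For (ii), the Poisson kernel of $\Omega$ has a lower bound $c>0$ on $L\times\partial\Omega$. The two-constants theorem therefore gives $|g|_L\le M\kappa^{-c\eta}$. Q.E.D.

We come to the main construction. Its last assertion extends the Denjoy–Carleman property of [F, Theorem 5] from one segment to almost every line.

**Theorem 4** *Let $\epsilon>0$, and let $h$ be a gauge such that*
$$\liminf_{t\to0}h(t)\log(1/t)=0.\tag{1}$$
*There are a classical Swiss cheese $X$, whose deleted discs have radii summing to less than $\epsilon$, and a Borel set $E\subseteq X\setminus\Gamma$ of zero length with $\mathcal H^h(E)=0$, such that the following hold with $G=X\setminus(\Gamma\cup E)$.*

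*(a) $R(X)$ has no non-trivial Jensen measures, and every non-empty, relatively open subset of $X$ has positive area.*

*(b) If $0\ne f\in R(X)$, then $Z(f)\cap G$ is countable and $Z(f)\cap\Gamma$ has zero length. In particular, $Z(f)$ has zero length and $\mathcal H^h(Z(f)\setminus\Gamma)=0$.*

*(c) For $2<p<\infty$, evaluation at each point of $G$ extends continuously to $R^p(X)$. Each $f\in R^p(X)$ agrees almost everywhere with the function so defined on $G$. If $f\neq0$, this function has only countably many zeros.*

*(d) The real axis, and almost every line in any given direction, meets only finitely many deleted discs. If $I\subseteq X\setminus\Gamma$ is a compact segment of such a line, then every $f\in R(X)$ is infinitely differentiable on $I$, and $\sum_{k\ge1}|f^{(k)}|_I^{-1/k}=\infty$.*

**Proof** Set $X_0=\bar\Delta$ and $\delta_0=1/2$, and fix an integer $k_0\ge\max(2,1/\epsilon)$. Suppose that $X_{n-1}$, $\delta_{n-1}$ and $k_{n-1}$ have been chosen. For a small $\delta_n>0$, put
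$$r_n=\delta_n^{\,n(k_{n-1}+2)},\qquad d_n=\big(n\log(1/r_n)\big)^{-1/2},\qquad\Lambda_n=\{a\in d_n\Lambda:D(a,d_n)\subseteq X_{n-1}\}.$$
The number $N_n$ of points of $\Lambda_n$ is at most $4/d_n^2=4n^2(k_{n-1}+2)\log(1/\delta_n)$. By (1), we may therefore choose $\delta_n$ so that
$$10\delta_n\le d_n\le\frac{\delta_{n-1}}2,\qquad N_n\delta_n\le\frac1{100k_{n-1}},\qquad N_nh(4\delta_n)\le2^{-n}.\tag{2}$$
Note that $r_n\le\delta_n^4$. Set
$$X_n=X_{n-1}\setminus\bigcup_{a\in\Lambda_n}D(a,r_n).$$
By induction, distinct boundary circles of $X_n$ are at least $8\delta_n$ apart. So, for $0\le t\le\delta_n$, the set
$$\Omega_n(t)=\{z\in X_n:\operatorname{dist}(z,\partial X_n)>t\}$$
is a domain bounded by finitely many disjoint circles. Let $L_n$ be the closure of $\Omega_n(\delta_n)$.

Now choose an integer $k_n$ with
$$k_n\ge2k_{n-1},\qquad k_n\ge1/r_n,\qquad\log\log k_n\ge\delta_n^{-3}.\tag{3}$$
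We take it so large that Lemma 3 applies with $\kappa=k_n$, $L=L_n$, $M=32\delta_n^{-2}$ and $\eta=1/n$, both for $\Omega=\Omega_n(0)$ and for $\Omega=\Omega_n(\delta_n/2)$. This completes the induction.

Set $X=\bigcap_nX_n$. By (2) and (3),
$$\sum_{m>n}N_m\delta_m\le\frac1{50k_n}\qquad(n\ge0).\tag{4}$$
Thus $X$ is a classical Swiss cheese, and the sum of the radii is less than $\min(\epsilon,1)$. Put
$$K_n=X_n\setminus\bigcup_{m>n}\bigcup_{a\in\Lambda_m}D(a,2\delta_m),\qquad E=X\setminus\bigcup_nK_n .$$
The compact sets $K_n$ increase, and $\partial X_n\subseteq K_n\subseteq X$. For every $n$ the discs in the last display cover $E$. By (2) and (4), $E$ has zero length and $\mathcal H^h(E)=0$.

We have $G=\bigcup_j(K_j\setminus\Gamma)$. A point of $K_j$ is at distance more than $\delta_m$ from each circle introduced at a stage $m>j$. Consequently
$$\text{each compact subset of }K_j\setminus\Gamma\text{ lies in }K_n\cap\Omega_n(\delta_n)\text{ for all large }n.\tag{5}$$

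*Proof of (a).* Let $z\in G$. For large $n$, (2) and (5) give $D(z,2d_n)\subseteq X_{n-1}$. A point of $d_n\Lambda$ nearest to $z$ then belongs to $\Lambda_n$, and is at distance less than $d_n$ from $z$. Also $d_n^2\log(d_n/r_n)\le1/n$. So Lemma 2 applies.

For $x\in X$ and $n\ge1$, the set $X_n\cap D(x,2\delta_n)$ contains a disc of radius $\delta_n$. By (3) and (4), the radii of all later discs have sum less than $\delta_n$. Hence $X\cap D(x,2\delta_n)$ has positive area. In particular, $G$ is dense in $X$.

*Two estimates.* Fix $p\in(2,\infty)$ and $n$ with $1/n\le1-2/p$. For $f\in R_0(X)$, let $Q_nf$ be the sum of the principal parts of $f$ at its poles in $X_n$, and let $P_nf=f-Q_nf$. We claim that the divided differences of $Q_nf$ satisfy
$$\big|(Q_nf)[z_0,\dots,z_k]\big|\le\frac{\|f\|_p}{k_n}\qquad(0\le k\le k_n,\quad z_0,\dots,z_k\in K_n),\tag{6}$$
and that
$$|P_nf|\le32\delta_n^{-2}\|f\|_p\quad\text{on }\overline{\Omega_n(\delta_n/2)}.\tag{7}$$
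Repeated points are allowed in (6), so it also bounds $|(Q_nf)^{(k)}|/k!$ on $K_n$.

Let $m>n$ and $a\in\Lambda_m$. Call $t\in(r_m,2r_m)$ good if the circle $|\zeta-a|=t$ misses every closed disc $\bar D(b,2\delta_l)$ with $b\in\Lambda_l$ and $l>m$. Such circles lie in $X$. By (3) and (4), the good $t$ form a set of measure at least $r_m/2$. Hölder's inequality gives
$$\int_{X\cap D(a,2r_m)}|f|\,dA\le4\pi r_m^{2-2/p}\|f\|_p .$$
So, for some good $t$, the disc $B=D(a,t)$ satisfies
$$\frac1{2\pi}\int_{\partial B}|f|\,|d\zeta|\le4r_m^{1-2/p}\|f\|_p\le4r_m^{1/m}\|f\|_p\le4\delta_m^{k_n+2}\|f\|_p .$$

Choose one such disc for every $m>n$ and $a\in\Lambda_m$. These discs lie in $X_n$, and any two of them are disjoint or nested. The poles of $f$ in $X_n$ are therefore covered by finitely many maximal ones, which are disjoint. Summing over these, we have
$$Q_nf(z)=\sum_B\frac1{2\pi i}\int_{\partial B}\frac{f(\zeta)}{z-\zeta}\,d\zeta\qquad(z\in K_n).$$
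The divided difference of $z\mapsto1/(z-\zeta)$ is $(-1)^k/\prod_{i=0}^k(z_i-\zeta)$. If $B$ comes from stage $m$, then $|z_i-\zeta|\ge\delta_m$ on $\partial B$. So the left side of (6) is at most $4\|f\|_p\sum_{m>n}N_m\delta_m$, and (6) follows from (4).

Similarly, (3) and (4) show that $\partial\Omega_n(t)\subseteq K_n$ for a set of $t\in(0,\delta_n/4)$ of measure at least $\delta_n/8$. On $K_n$ we have $|P_nf|\le|f|+\|f\|_p$, and the integral of the right side over $X$ is at most $2\pi\|f\|_p$. Thus, for one such $t$,
$$\int_{\partial\Omega_n(t)}|P_nf|\,|d\zeta|\le16\pi\delta_n^{-1}\|f\|_p .$$
Since $P_nf$ has no poles on $X_n$, Cauchy's formula gives (7).

Taking $p=4$ in (6), and using $\partial X_n\subseteq K_n$ and the maximum principle, we also obtain
$$|P_nf|_{X_n}\le2|f|_X\qquad(n\ge2).\tag{8}$$

*Proof of (c).* For $f\in R^p(X)$ and large $n$, we define $P_nf$ on $\overline{\Omega_n(\delta_n/2)}$ and $Q_nf$ on $K_n$ by continuity. Then (7) still holds, and so does (6) for distinct points. By (5), for $z\in G$ and large $n$ the formula
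$$f(z)=P_nf(z)+Q_nf(z)$$
extends evaluation at $z$ continuously to $R^p(X)$. A sequence in $R_0(X)$ converging to $f$ in norm converges to this function at every point of $G$, so the function represents $f$.

Suppose that $\|f\|_p\le1$ and that $f$ has uncountably many zeros in $G$. Then, for some $j$, there is a point $z_0\in K_j\setminus\Gamma$ which is a limit of distinct zeros lying in $K_j\setminus\Gamma$. For large $n$ we have $z_0\in\Omega_n(\delta_n)$, and $P_nf=-Q_nf$ at those of these zeros which are near $z_0$. Apply (6) to $k+1$ distinct zeros, and let them tend to $z_0$. This gives
$$|(P_nf)^{(k)}(z_0)|\le k!/k_n\qquad(0\le k\le k_n).$$
By (7) and Lemma 3(i),
$$|P_nf|_{L_n}\le1/n\quad\text{for all large }n.\tag{9}$$
For each $z\in G$, it follows from (5), (6) and (9) that $|f(z)|\le1/n+1/k_n$ for all large $n$. So $f=0$ on $G$.

*Proof of (b).* The assertion about $Z(f)\cap G$ follows from (c) and the density of $G$.

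Suppose that $|f|_X\le1$ and that $Z(f)\cap\Gamma$ has positive length. By (8), $P_n$ extends to a map from $R(X)$ to $R(X_n)$ of norm at most 2, and $|f-P_nf|\le1/k_n$ on $K_n$. For large $n$ the set $Z(f)\cap\partial X_n$ has length at least $1/n$, and $|P_nf|\le1/k_n$ on it. Lemma 3(ii) now gives (9). As before, $f$ vanishes on $G$, and hence on $X$.

*Proof of (d).* The real axis meets none of the discs $D(a,2\delta_m)$, $a\in\Lambda_m$. By (4) and the Borel–Cantelli lemma, almost every line in a given direction meets only finitely many of them. For these lines, each segment $I$ as in the statement lies in some $K_j\setminus\Gamma$.

By (5), (6), (8) and Cauchy's estimates, for all large $n$ we have
$$|f^{(k)}|_I\le3\,k!\,\delta_n^{-k}|f|_X\le(3k/\delta_n)^k|f|_X\qquad(1\le k\le k_n,\quad f\in R_0(X)).$$
Since $k_n\to\infty$, every $f\in R(X)$ is infinitely differentiable on $I$ and satisfies the same bounds. The series in (d) is thus at least a positive multiple of $\delta_n\log k_n$, and this tends to infinity by (3). Q.E.D.

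Parts (a) and (b) answer Question 3 of [F] in both of the forms proposed there.

**Corollary 5** *There is a classical Swiss cheese $X$ of positive area such that $R(X)$ has no non-trivial Jensen measures, while no non-zero function in $R(X)$ vanishes on a set of positive length or on a non-empty, relatively open set. In particular, $R(X)$ is an integral domain with no points of continuity.*

We next show that Theorem 4 is sharp. We use the following standard fact (see [GL]): $R(X)$ has only trivial Jensen measures if and only if $X$ has empty fine interior, that is, $\mathbf C\setminus X$ is thin at no point of $X$. By Havin's theorem [H], empty fine interior implies that $R^2(X)=L^2(X)$. So (c) cannot hold for any $p\le2$. For the same reason, Brennan's sets with the uniqueness property in $R^2(X)$ must carry non-trivial Jensen measures.

The next result deals with length and with condition (1). We write $\operatorname{cap}$ for logarithmic capacity.

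**Proposition 6** *(a) Let $X$ be any compact plane set of positive area, and let $h$ be a gauge with $h(t)/t\to\infty$ as $t\to0$. Then some non-zero $f\in R(X)$ has $\mathcal H^h(Z(f))>0$.*

*(b) Let $X$ be a classical Swiss cheese such that $R(X)$ has no non-trivial Jensen measures. Then some non-zero $f\in R(X)$ vanishes on a compact subset of $X\setminus\Gamma$ of positive capacity. Hence $\mathcal H^h(Z(f)\setminus\Gamma)=\infty$ for every gauge $h$ for which (1) fails.*

**Proof** (a) If $X$ is disconnected, then some non-zero idempotent vanishes on a set of positive area. Otherwise, let $C$ be the boundary of the unbounded component of $\mathbf C\setminus X$. Its projection on the real axis is a non-degenerate interval $J$.

We need two classical facts (see [G, Chapter II]). First, there is a finite positive measure $\omega$ on $C$ such that every measure on $C$ annihilating the polynomials is absolutely continuous with respect to $\omega$. Second, by Bishop's form of the Rudin–Carleson theorem, every non-empty compact $\omega$-null set is then a peak set for the uniform closure of the polynomials on $C$.

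The usual Cantor construction gives a compact set $A\subseteq\mathbf R$ of zero length, with $\mathcal H^h(A)>0$ and with diameter less than that of $J$. By Fubini's theorem, the set
$$F_t=\{z\in C:\operatorname{Re}z\in A+t\}$$
is $\omega$-null for almost every real $t$. Choose such a $t$ with $A+t\subseteq J$. Then $F_t\neq C$ and $\mathcal H^h(F_t)\ge\mathcal H^h(A)>0$. A function $g$ peaking on $F_t$ extends to an element of $R(X)$ by the maximum principle, and we take $f=1-g$.

(b) Let $S_n=\bigcup_{j>n}\partial D_j$. We first show that $S_n$ is thin at no point $x\in X\cap\Delta$. Otherwise $x\notin S_n$, and near $x$ there is a subharmonic function $u\ge0$ which vanishes on $S_n$ and has $u(x)>0$. The radii tend to zero. So, by the maximum principle, there is a disc $B$ about $x$ such that $u$ vanishes on $B\cap D_j$ for all $j>n$.

The open set $\Delta\setminus(\bar D_1\cup\dots\cup\bar D_n)$ is not thin at $x$, so it contains a point $y\in B$ with $u(y)>0$. Near $y$ the function $u$ vanishes off $X$. Thus $y$ is in the fine interior of $X$, a contradiction.

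Next, a finite union of closed circular arcs with capacity greater than $c>0$ contains a compact set of zero length with capacity greater than $c$. To see this, fix $c'$ strictly between $c$ and the capacity. The arcs carry a probability measure with bounded density and with energy less than $\log(1/c')$. Cut each arc into $2N$ equal pieces, keep alternate closed pieces, and renormalize the measure. As $N\to\infty$ the new densities converge weak* in $L^\infty$ to the old one. Since the logarithmic kernel is integrable, the energies converge too. We can thus halve the length while keeping the capacity above $c'$. Repeating this and intersecting gives the required set.

Now let $F_0=\partial D_1$ and $0<c<\operatorname{cap}F_0$, and let $V_0\supseteq F_0$ be open with $\bar V_0\subseteq\Delta$. Suppose that $V_{n-1}\subseteq V_0$ is open and contains a compact set $F_{n-1}\subseteq X$ with capacity greater than $c$. Capacity is unchanged on passing to the fine closure, so our first observation gives $\operatorname{cap}(S_n\cap V_{n-1})>c$. By the second, $S_n\cap V_{n-1}$ contains a compact set $F_n$ of zero length, lying on finitely many circles, with $\operatorname{cap}F_n>c$.

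Apply Fatou's theorem on peak sets of the disc algebra to the exterior of each of these circles. Since finite unions of peak sets are peak sets, some $\phi\in R(X)$ peaks on $F_n$. Put $g_n=s/(1-\lambda\phi)$, taking first $s>0$ small and then $\lambda<1$ close to 1, so that
$$\operatorname{Re}g_n\ge0\text{ on }X,\qquad|g_n|\le2^{-n}\text{ on }X\setminus V_{n-1},\qquad\operatorname{Re}g_n>2^n\text{ on }F_n .$$
Choose an open set $V_n\supseteq F_n$ such that $\operatorname{Re}g_n>2^n$ on $X\cap V_n$ and $\bar V_n\subseteq V_{n-1}\setminus\bigcup_{j\le n}\partial D_j$.

The functions $f_n=1/(1+g_1+\dots+g_n)$ lie in $R(X)$. Off $V_n$ we have $|f_{n+1}-f_n|\le2^{-n-1}$, while on $X\cap V_n$ both functions have modulus at most $2^{-n}$. So $f_n$ converges uniformly to some $f\in R(X)$, and $|f|\ge1/2$ on $\partial\Delta$.

This function vanishes on $X\cap\bigcap_n\bar V_n$, a compact set which misses $\Gamma$ and has capacity at least $c$. The last assertion follows because compact sets of finite measure for the gauge $1/\log(1/t)$ have capacity zero [EG]. Q.E.D.

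We turn to algebras for which every point is a peak point. Adjoining square roots, as is done in [F] following Cole, introduces zero divisors. We use Basener's construction instead.

**Notation** Let $\rho(z)=(4-|z|^2)^{1/2}$. For a compact set $X\subseteq\bar\Delta$, put
$$Y=Y(X)=\{(z,w)\in\mathbf C^2:z\in X,\ |w|=\rho(z)\}.$$
This set lies on a sphere, so each of its points is a peak point for $R(Y)$. In the coordinates $(z,\theta)$, where $w=\rho(z)e^{i\theta}$, surface measure is a constant multiple of $dA\,d\theta$. For $F\in R(Y)$, let $c_k(z)$ be the $k$th Fourier coefficient of $\theta\mapsto F(z,\rho(z)e^{i\theta})$.

Basener showed that if $R(X)\ne C(X)$ and $R(X)$ has only trivial Jensen measures, then $R(Y)\neq C(Y)$ and the character space of $R(Y)$ is $Y$ ([Ba]; see also [S, pp. 202–203]). Recall also that $R(X)\neq C(X)$ for any Swiss cheese whose deleted discs have radii summing to less than 1 [S, Lemma 24.1].

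We shall use the following form of Beurling's quasianalyticity theorem [Koo, VII.B.5].

**Lemma 7** *Let $\phi$ be an $L^2$ function on the circle such that*
$$\sum_{K\ge1}K^{-2}\log\sum_{k>K}|\hat\phi(-k)|^2=-\infty .$$
*If $\phi$ vanishes on a set of positive measure, then $\phi=0$ almost everywhere.*

The required one-sided decay comes from the strict concavity of $\log\rho$.

**Lemma 8** *Let $X$ be a Swiss cheese, and let $F\in R(Y(X))$ with $|F|\le1$. Then $\rho^{-k}c_k\in R(X)$ for all $k\in\mathbf Z$.*

*Further, let $D$ range over $\Delta$ and the deleted discs, and let $r(D)$ be the radius of $D$. Suppose that $z_0\in X$ has $s(D)=\operatorname{dist}(z_0,\partial D)>0$ for every $D$. Then, for integers $K\ge0$,*
$$T_K:=\sum_{k>K}|c_{-k}(z_0)|\le8\sum_D\frac{r(D)}{s(D)^3}\,e^{-Ks(D)^2/8}.$$

**Proof** Suppose first that $F\in R_0(Y)$ and $|F|_Y<1$. The function
$$\rho(z)^{-k}c_k(z)=\frac1{2\pi i}\int_{|w|=\rho(z)}F(z,w)\,w^{-k-1}\,dw$$
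is analytic on a neighbourhood $U$ of $X$, since the contour may locally be kept fixed. It therefore lies in $R(X)$. We may take $U\subseteq D(0,2)$ with $|c_k|\le1$ on $U$.

The real Hessian of $\log\rho$ is at most $-\frac14$ times the identity. So there is a complex affine function $\ell$ with
$$\log\rho(z)\le\operatorname{Re}\ell(z)-|z-z_0|^2/8\qquad(|z|<2),$$
and with equality at $z_0$. For $k\ge1$, the analytic function $g=\rho^kc_{-k}e^{-k\ell}$ thus satisfies
$$|g(z_0)|=|c_{-k}(z_0)|,\qquad|g(z)|\le e^{-k|z-z_0|^2/8}\quad(z\in U).$$
Deleting a suitable finite number of the discs from $\bar\Delta$ leaves a compact subset of $U$. Cauchy's formula on this set gives
$$|c_{-k}(z_0)|\le\sum_D\frac{r(D)}{s(D)}\,e^{-ks(D)^2/8}.$$
This bound, and membership of $R(X)$, pass to uniform limits. To finish, use $\sum_{k>K}e^{-k\alpha}\le e^{-K\alpha}/\alpha$ for $\alpha>0$. Q.E.D.

**Theorem 9** *Let $X$ be the Swiss cheese constructed in Theorem 4, and let $Y=Y(X)$. Then $R(Y)\ne C(Y)$, the character space of $R(Y)$ is $Y$, and every point of $Y$ is a peak point. However, the zero set of each non-zero function in $R(Y)$ has surface measure zero. In particular, $R(Y)$ is an integral domain, and $J_y=\{0\}$ for every $y\in Y$.*

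**Proof** The first assertions follow from Basener's result. Let $F\in R(Y)$ with $|F|\le1$, and let $z_0\in G$.

Take $n$ large. By (5), the boundary circles of $X_n$ are at distance at least $\delta_n$ from $z_0$, and their radii have sum at most 2. A disc $D$ from a stage $m>n$ has $s(D)\ge\delta_m$ and $r(D)\le\delta_m^4$. Lemma 8 and (4) therefore give
$$T_K\le16\delta_n^{-3}e^{-K\delta_n^2/8}+1/k_n .$$
In particular, the sequence $T_K$ is bounded. Moreover, for large $n$ we have $T_K\le e^{-K\delta_n^2/16}$ whenever $\delta_n^{-3}\le K\le\log k_n$. The sum of $K^{-2}\log T_K$ over this range is at most
$$-\frac{\delta_n^2}{16}\big(\log\log k_n-3\log(1/\delta_n)-1\big),$$
which tends to $-\infty$ by (3). Hence $\sum_KK^{-2}\log T_K=-\infty$. Since $\sum_{k>K}|c_{-k}(z_0)|^2\le T_K^2$, Lemma 7 applies to $F$ on the circle above $z_0$.

Suppose now that $Z(F)$ has positive surface measure. By Fubini's theorem and the preceding paragraph, $F$ vanishes on the whole circle above $z$ for a set of $z\in G$ of positive area. Each of the functions $\rho^{-k}c_k\in R(X)$ vanishes on this set, and so is zero by Theorem 4(b). Thus $F=0$.

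The last assertions follow because, by Theorem 4(a), non-empty, relatively open subsets of $Y$ have positive surface measure. Q.E.D.

Questions 1 and 2 of [F] ask whether Basener's algebra can be regular, and whether it must be regular when $R(X)$ is. For the first we need an approximation lemma. Let
$$\bar\partial_b=\frac\partial{\partial\bar z}+i\,\frac{\partial\log\rho}{\partial\bar z}\,\frac\partial{\partial\theta},$$
so that $\bar\partial_b(\phi(z)w^k)=(\bar\partial\phi)(z)\,w^k$ for smooth $\phi$.

**Lemma 10** *Let $\chi$ be a smooth function on $\mathbf C^2$, and let $\epsilon,\eta>0$. Then there are a set $X'$, obtained from $\bar\Delta$ by deleting finitely many open discs whose radii have sum less than $\epsilon$, and a function $g\in R_0(Y(X'))$, such that*
$$|g-\chi|\le\eta+4\epsilon^{-1}|\bar\partial_b\chi|\quad\text{at each point of }Y(X').$$

**Proof** Cut $\chi$ off in $z$, and approximate it in $C^1$ by a partial sum of its Fourier series in $\theta$. We may thus suppose that $\chi$ is a finite sum $\sum_k\phi_k(z)w^k$, where each $\phi_k$ is smooth with compact support in $D(0,3/2)$.

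For small $d$, there are fewer than $10/d^2$ points $a\in d\Lambda\cap D(0,3/2)$. Delete the discs of radius $r=\epsilon d^2/10$ about these points, and set
$$g(z,w)=\frac{d^2}\pi\sum_a\frac1{z-a}\sum_k(\bar\partial\phi_k)(a)\,w^k .$$
Given $z$, omit the term belonging to a lattice point nearest to $z$. What remains consists of Riemann sums for the integrals
$$\phi_k(z)=\frac1\pi\int\frac{\bar\partial\phi_k(\zeta)}{z-\zeta}\,dA(\zeta).$$
These sums converge uniformly as $d\to0$, because for $s>d$ the part within distance $s$ of $z$ contributes $O(s)$ to both the sum and the integral.

On $Y(X')$ the omitted term has modulus at most $\frac{d^2}{\pi r}\big(|\bar\partial_b\chi|+o(1)\big)$, uniformly, and $d^2/(\pi r)<4/\epsilon$. Q.E.D.

**Theorem 11** *(a) There is a Swiss cheese $X$ such that $R(Y(X))$ is non-trivial and regular.*

*(b) There is a Swiss cheese $X$ such that $R(X)$ is non-trivial and regular, but $R(Y(X))$ is not regular.*

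**Proof** (a) We form infinite products in the manner of McKissick [M] and Körner [Ko]. Fix an open ball $B(q,t)$ in $\mathbf C^2$ and numbers $\epsilon_n>0$, and put $B_n=B(q,(1+1/n)t)$. Choose smooth functions $0\le\chi_n\le1$ with $\chi_n=0$ on $B_{n+1}$ and $\chi_n=1$ off $B_n$. Set
$$M_n=2+4\epsilon_n^{-1}|\bar\partial_b\chi_n|_{Y(\bar\Delta)},\qquad\eta_n=\frac{2^{-n}}{M_1\cdots M_{n+1}} .$$
Apply Lemma 10 to $\chi_n$, $\epsilon_n$ and $\eta_n$ to obtain $g_n$. Over the points of $\bar\Delta$ outside all the resulting discs, we have
$$|g_n|\le M_n,\qquad|g_n|\le\eta_n\text{ on }B_{n+1},\qquad|g_n-1|\le\eta_n\text{ off }B_n .$$
Let $F_n=g_1\cdots g_n$. Considering points inside and outside $B_{n+1}$ separately gives $|F_{n+1}-F_n|\le2^{-n}$. So $F_n$ converges uniformly. The limit vanishes on $B(q,t)$ and has no zeros outside $B(q,2t)$.

Do this for every ball with rational centre and radius, choosing the $\epsilon_n$ so that all the radii together have sum less than $1/2$. Let $X$ be obtained by deleting all these discs from the Swiss cheese of Theorem 4 with $\epsilon=1/2$.

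The absence of non-trivial Jensen measures passes to compact subsets. So $R(Y(X))$ is non-trivial, with character space $Y(X)$. The products above show that every point is a point of continuity.

(b) Enumerate as $B_n$ the open discs with rational centre and radius whose distance $s_n$ from 0 is positive. Choose $0<\epsilon_n<2^{-n-1}$ so small that
$$8\epsilon_ns_n^{-3}e^{-Ks_n^2/8}\le2^{-n}e^{-K/\log(K+2)}\qquad(K\ge1).$$
McKissick's lemma [Ko] provides open discs in $B_n$ whose radii have sum less than $\epsilon_n$, together with a uniform limit of rational functions on the complement of their union which vanishes precisely off $B_n$. Let $X$ be obtained by deleting all these discs from $\bar\Delta$.

Then $R(X)$ is non-trivial, $0\in X$, and every point of $X\setminus\{0\}$ is a point of continuity. So, for $y\in X$, the common zero set of $J_y$ is contained in $\{0,y\}$. This zero set is connected [FS, Theorem 3.2], and hence equals $\{y\}$, as in [FY]. Thus $R(X)$ is regular.

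On the other hand, Lemma 8 with $z_0=0$ gives
$$T_K\le8e^{-K/8}+e^{-K/\log(K+2)}\qquad(K\ge1).$$
Since $\sum_K1/(K\log(K+2))=\infty$, Lemma 7 applies on the circle above 0. Every function in $R(Y(X))$ which vanishes near $(0,2)$ therefore vanishes at $(0,-2)$. So $R(Y(X))$ is not regular. Q.E.D.

We end with a question. The algebra of Theorem 9 is generated by rational functions of two variables, and our method makes essential use of their poles.

**Question.** Is there a compact, polynomially convex set $K\subseteq\mathbf C^2$, with more than one point, such that the uniform closure of the polynomials on $K$ is an integral domain for which every point of $K$ is a peak point?
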